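# Anonymous reserves are a 2.276-approximation to the optimal auction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider selling one item to bidders with independent, non-identical, regular values. We prove that a second-price auction with one anonymous reserve earns at least a 1/2.276 fraction of the optimal revenue. The best previous factor was 2.6202, inherited from anonymous pricing. With a slightly better lower bound, this narrows the range in the Hartline–Roughgarden problem from [2.1596, 2.6202] to [2.163, 2.276]. Against the ex ante relaxation, we improve the factor for anonymous reserves from 2.718 to 2.44 and prove a lower bound of 2.29. The factor 2.276 also holds for quasi-regular bidders. For that class we further prove the conjecture of Feng and Jin that anonymous pricing has the same tight ratio as for regular bidders.

## 1. Introduction

A seller has one item, and $n$ bidders have independent values $v_i\ge 0$. The revenue curve of bidder $i$ is
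$$R_i(q)=q\cdot\max\{x:\Pr[v_i\ge x]\ge q\}\quad(0<q\le1),\qquad R_i(0)=0 .$$
The bidder is *regular* if $R_i$ is concave. The bidder is *quasi-regular* if $x\Pr[v_i\ge x]/\Pr[v_i<x]\in[0,\infty]$ is nonincreasing in $x>0$. Every regular distribution is quasi-regular, and the converse fails [FJ].

We compare four quantities:

- AP, the best revenue from posting one price to all bidders;
- AR, the best revenue of a second-price auction with one reserve for all bidders;
- OPT, the revenue of the optimal auction [M];
- $\mathrm{EA}=\sup\{\sum_iR_i(q_i): q_i\ge0,\ \sum_iq_i\le1\}$, the ex ante relaxation.

For regular bidders, $\mathrm{AP}\le\mathrm{AR}\le\mathrm{OPT}\le\mathrm{EA}$.

### Previous results

For regular bidders, Hartline and Roughgarden [HR] showed that the worst-case ratio OPT/AR lies in $[2,4]$. Alaei, Hartline, Niazadeh, Pountourakis and Yuan [AHNPY] determined the worst-case ratio EA/AP, which is about 2.718. This also bounds EA/AR and OPT/AR.

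Jin, Lu, Qi, Tang and Xiao [JLQTX] proved $\mathrm{OPT}\le C^*\cdot\mathrm{AP}$, matching a lower bound of Jin, Lu, Tang and Xiao [JLTX]. Here
$$C^*=2+\int_0^1\frac{1-e^{-K^*(t)}}{t^2}\,dt\approx2.6202,\qquad K^*(t)=-\ln(1-t^2)-\frac12\sum_{k\ge1}\frac{t^{2k}}{k^2}.$$
To my knowledge, $C^*$ has remained the best upper bound on OPT/AR. The best lower bound was 2.1596 [JLTX].

For quasi-regular bidders, Feng and Jin [FJ] bounded OPT/AP and OPT/AR by $1/0.2770\approx3.61$. They conjectured that the tight bound on OPT/AP is again $C^*$.

### New results

**Theorem 1.** For independent quasi-regular bidders, and in particular for regular bidders, $\mathrm{OPT}\le2.276\,\mathrm{AR}$.

**Theorem 2.** For independent regular bidders, $\mathrm{EA}\le2.44\,\mathrm{AR}$.

**Theorem 3.** For independent quasi-regular bidders, $\mathrm{OPT}\le C^*\cdot\mathrm{AP}$. This is tight, by the regular instances of [JLTX].

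**Theorem 4.** There is a regular instance with $\mathrm{OPT}>2.163\,\mathrm{AR}$, and one with $\mathrm{EA}>2.29\,\mathrm{AR}$.

| Worst-case ratio | Previously | This paper |
|---|---|---|
| OPT/AR, regular | $[2.1596,\ 2.6202]$ | $[2.163,\ 2.276]$ |
| EA/AR, regular | at most $2.718\ldots$ | $[2.29,\ 2.44]$ |
| OPT/AR, quasi-regular | $[2.1596,\ 3.61]$ | $[2.163,\ 2.276]$ |
| OPT/AP, quasi-regular | $[C^*,\ 3.61]$ | $C^*$ |

Since $2.276<2.29<C^*$, Theorem 1 cannot be obtained by bounding either EA/AR or OPT/AP. The exact worst-case values of OPT/AR and EA/AR remain open.

The proof of Theorem 1 has two new ingredients. The first is a lower bound on each bidder's sale probability that integrates in closed form (Section 3.1). The second is an inequality that forces revenue from the second-highest bid (Lemma 6). Together they reduce the problem to a linear program with an explicit dual solution.

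## 2. Preliminaries

We parametrize prices by their reciprocals, so "time $t$" means price $1/t$.

### Profiles

A *profile* is a finite family of measurable functions $p_i:(0,\infty)\to[0,1]$. Let $P_k(t)$ be the probability that at least $k$ events occur among independent events of probabilities $p_i(t)$. Put
$$S(y)=\int_0^y\frac{P_2(t)}{t^2}\,dt,\qquad A(y)=\frac{P_1(y)}y+S(y).$$

The *true profile* is $p_i(t)=\Pr[v_i\ge1/t]$. For this profile, $P_1(y)/y$ is the revenue of the anonymous price $1/y$. A second-price auction with reserve $x$ earns $x\Pr[v_{(1)}\ge x]+\mathbb E(v_{(2)}-x)^+$, where $v_{(1)}$ and $v_{(2)}$ are the two highest values. This equals $A(1/x)$.

Each $P_k$ is monotone in the $p_i$. So if $\mathrm{AR}\le1$, every profile lying below the true one satisfies
$$A(y)\le1\quad\text{for all }y>0. \tag{R}$$
If $\mathrm{AP}\le 1$, every such profile satisfies
$$P_1(y)\le y\quad\text{for all }y>0. \tag{P}$$
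By scaling, we assume $\mathrm{AR}=1$ in Theorems 1 and 2, and $\mathrm{AP}=1$ in Theorem 3. In all cases $R_i\le1$.

### Triangles

The *odds* of a probability $p$ are $p/(1-p)$. For $r>0$ and $s\ge0$ with $rs\le1$, the *triangle* $(r,s)$ is the function
$$p(t)=\frac{rt}{1+r(t-s)}\quad(t\ge s),\qquad p(t)=0\quad(t<s).$$
For $t\ge s$ its odds are $at$, where $a=r/(1-rs)\in(0,\infty]$.

If $s>0$, this is the true profile of a regular bidder with top value $1/s$, whose revenue curve is the triangle with apex $(rs,r)$. These distributions were introduced in [AHNPY]. The triangle $(1,0)$ plays a special role, and we write it as
$$\pi(t)=\frac t{1+t}.$$

Quasi-regularity says that the true odds divided by $t$ are nondecreasing in $t$. If $r=R_i(q)>0$ and $s=q/r$, then $\Pr[v_i\ge1/s]\ge q$. Therefore:

**(T)** *If $r=R_i(q)>0$, the triangle $(r,q/r)$ lies below the true profile of bidder $i$.*

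This is our only use of the distributional assumption.

### Virtual values

Suppose first that values are bounded. Let $\bar R_i$ be the least concave majorant of $R_i$. Put $\varphi_i=\max(0,\bar R_i'(\xi_i))$, where the quantiles $\xi_i$ are independent and uniform on $(0,1)$. Let $\varphi=\max_i\varphi_i$.

By Myerson's payment identity [M], a Bayesian incentive compatible and individually rational mechanism earns at most $\sum_i\int R_i\,d\mu_i$. Here $\mu_i([q,1])$ is the probability that bidder $i$ wins at quantile $q$. Replacing $R_i$ by $\bar R_i$ and integrating by parts gives the standard bound
$$\mathrm{OPT}\le\mathbb E\varphi .$$

It suffices to bound $\mathbb E\varphi$ for bounded values. Indeed, truncating values at $L$ preserves quasi-regularity and does not increase AP or AR. The truncated curves $\min(R_i(q),Lq)$ increase to $R_i$, so monotone convergence applies to $\sum_i\int R_i\,d\mu_i$. We therefore assume bounded values whenever we use $\varphi$.

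Define
$$q_i(t)=\Pr[t\varphi_i>1],\qquad r_i(t)=\mathbb E[\varphi_i\mathbf 1_{t\varphi_i>1}],\qquad u_i(t)=\mathbb E(t\varphi_i-1)^+=tr_i(t)-q_i(t).$$
The functions $q_i$ and $r_i$ are nondecreasing. The function $u_i$ is Lipschitz, with $u_i(0)=0$ and $u_i'=r_i$ almost everywhere.

The quantile $q_i(t)$ is the smallest maximizer of $t\bar R_i(q)-q$. It is therefore not interior to an ironed interval, and
$$r_i(t)=\bar R_i(q_i(t))=R_i(q_i(t))\le1,\qquad 0\le u_i(t)\le t. \tag{1}$$

## 3. Proof of Theorem 1

### 3.1 A profile that can be integrated

Throughout this section, $P_1$, $P_2$ and $S$ refer to the profile
$$p_i(t)=\frac{t\,r_i(t)}{1+u_i(t)},\qquad\text{for which}\qquad 1-p_i(t)=\frac{1-q_i(t)}{1+u_i(t)}. \tag{2}$$
For each $t$ with $q_i(t)>0$, apply (T) with $q=q_i(t)$ and evaluate the triangle at time $t$. This shows that (2) lies below the true profile, so it satisfies (R).

The profile has two further properties. First, its odds are $t\,a_i(t)$, where $a_i=r_i/(1-q_i)\in[0,\infty]$ is nondecreasing. Second, by (1),
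$$\int_0^y\frac{p_i(t)}t\,dt=\ln(1+u_i(y))\le\ln(1+y)=\int_0^y\frac{\pi(t)}t\,dt. \tag{3}$$

For a set $B$ of bidders, let $p_B=1-\prod_{i\in B}(1-p_i)$. Its odds are $t\,a_B(t)$, where
$$a_B(t)=\frac{\prod_{i\in B}(1+ta_i(t))-1}t .$$
Expanding the product shows that $a_B$ is nondecreasing. (This is the closure of quasi-regularity under maxima, observed in [FJ].) Set
$$\kappa_B=1-\frac{p_B}{\pi}=\frac{1-a_B}{1+ta_B},$$
with value $-1/t$ when $a_B=\infty$. The last expression shows:

**(M)** *Once $p_B(t)>\pi(t)$, this holds at all later times. The positive part $\kappa_B^+$ is nonincreasing and takes values in $[0,1]$.*

Finally, put
$$h(t)=\frac{P_1(t)-\pi(t)}t,\qquad G(y)=\int_0^yh(t)\,dt .$$
Constraint (R) becomes
$$h(y)+S(y)\le\pi(y). \tag{4}$$

### 3.2 The competition inequality

The following elementary bound is a variant of one in [AHNPY].

**Lemma 5.** If $z_1,\dots,z_n\in[0,t]$, then $\prod_i(1+z_i)\ge(1+t)\left(1+\sum_iz_i-t\right)$.

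*Proof.* The difference of the two sides is affine in each $z_i$, so it suffices to check $z_i\in\{0,t\}$. If $k$ coordinates equal $t$, the claim is $(1+t)^{k-1}\ge1+(k-1)t$. This holds for every integer $k\ge0$. ∎

**Lemma 6.** $S(y)\ge G(y)$ for all $y>0$.

*Proof.* Let $\Delta(t)=P_2(t)/t^2-h(t)$. We must show $\int_0^y\Delta\ge0$. We begin with two pointwise facts.

(a) *If $p_i(t)\le\pi(t)$ for all $i$, then $\Delta(t)\ge0$.* In this case the odds $z_i=ta_i(t)$ lie in $[0,t]$. With $D=\prod_i(1+z_i)^{-1}$, we have $P_1=1-D$ and $P_2=1-D(1+\sum_i z_i)$. By Lemma 5,
$$t^2\Delta=\frac1{1+t}-D\Big(1+\sum_iz_i-t\Big)\ge0 .$$

(b) *Let $j$ be any bidder, let $B$ be the set of all other bidders, and put $e_j=(\pi-p_j)/t$. Then $\Delta\ge e_j\kappa_B$.* Indeed, $P_2\ge p_jp_B$ and $P_1=p_j+p_B-p_jp_B$. Hence
$$t^2\Delta\ge(1+t)p_jp_B-t(p_j+p_B)+t\pi=(1+t)(\pi-p_j)(\pi-p_B)=t^2e_j\kappa_B .$$

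If $\Delta\ge0$ everywhere, we are done. Otherwise choose $t_*$ with $\Delta(t_*)<0$. By (a), some bidder $j$ has $e_j(t_*)<0$. Fix this $j$ and the corresponding $B$. By (b), $\kappa_B(t_*)>0$.

Consider any $t$ with $\kappa_B(t)<0$. By (M) for $B$, we have $t>t_*$. By (M) for $\{j\}$, we then have $e_j(t)<0$, so $e_j(t)\kappa_B(t)>0$. It follows that $\Delta\ge e_j\kappa_B^+$ at all times. Therefore
$$\int_0^y\Delta\,dt\ \ge\ \int_0^1\left(\int_{\{t\le y:\ \kappa_B^+(t)>\lambda\}}e_j(t)\,dt\right)d\lambda .$$
By (M), each inner integral is over an initial interval. By (3), it is nonnegative. ∎

### 3.3 A differential inequality for the optimal revenue

Let
$$w(t)=\mathbb E\max(1,t\varphi),\qquad \omega(t)=w(t)-t .$$
For every $Y>0$,
$$\mathbb E\varphi\le\frac{w(Y)}Y=1+\frac{\omega(Y)}Y. \tag{5}$$

**Lemma 7.** (i) If $G(t)\le0$, then $\omega(t)\le1$. (ii) $\omega'\le(1+t)h\,\omega$ almost everywhere.

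*Proof.* The function $w$ is Lipschitz, with $w(0)=1$ and $w\le1+\sum_iu_i$. By independence and (2), almost everywhere
$$w-tw'=\Pr[t\varphi\le1]=\prod_i(1-q_i)=(1-P_1)\prod_i(1+u_i). \tag{6}$$

Since $\prod_i(1+u_i)\ge w$, equation (6) gives $w'/w\le P_1/t=h+1/(1+t)$. Thus $w(t)\le(1+t)e^{G(t)}$, which proves (i).

By (1) and Lemma 5, we also have $\prod_i(1+u_i)\ge(1+t)\omega$. So (6) gives
$$\omega-t\omega'=w-tw'\ge(1-P_1)(1+t)\,\omega=\big(1-t(1+t)h\big)\omega ,$$
which proves (ii). ∎

### 3.4 The dual solution

Set
$$Y=1.55,\qquad y_0=Y-\ln(2+Y)>0,\qquad m(y)=(e^{y-y_0}-1)^+,\qquad I=\int_0^Ym(y)\pi(y)\,dy .$$
Direct integration gives
$$m(t)+\int_t^Ym(y)\,dy=1+\max(t,y_0)\ge1+t\qquad(0\le t\le Y). \tag{7}$$

We claim that $\omega(Y)\le e^I$. Let $\tau$ be the largest $t\in[0,Y]$ with $G(t)\le0$. By Lemma 7(i), $\omega(\tau)\le1$. This proves the claim if $\tau=Y$.

Otherwise $G(\tau)=0$ and $G>0$ on $(\tau,Y]$. So $h$ is positive at points arbitrarily close to $\tau$ on its right. By (M) for the set of all bidders, $h>0$ on all of $(\tau,Y]$. Using (7), Fubini's theorem, Lemma 6 and (4),
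$$\int_\tau^Y(1+t)h\,dt\le\int_\tau^Yh(t)\Big(m(t)+\int_t^Ym\Big)dt=\int_\tau^Ym\,(h+G)\,dy\le\int_\tau^Ym\,(h+S)\,dy\le I .$$
By Lemma 7(ii), $\omega(y)\exp\left(-\int_\tau^y(1+t)h\,dt\right)$ is nonincreasing in $y$. The claim follows.

It remains to evaluate $I$. Put $b=1+y_0=1.283052\ldots$. Substituting $x=1+y$ and expanding $e^x/x$ gives
$$I=\int_b^{2.55}(e^{x-b}-1)\Big(1-\frac1x\Big)dx=b+(1-e^{-b})\ln\frac{2.55}b-e^{-b}\sum_{k\ge1}\frac{2.55^k-b^k}{k\cdot k!}.$$
All terms of the series are positive. To six decimals, the first ten are

1.266948, 1.214069, 0.803844, 0.412213, 0.173905, 0.062611, 0.019710, 0.005520, 0.001393, 0.000320.

Their sum exceeds 3.9605. Also $e^{-b}>0.27718$ and $\ln(2.55/b)<0.68686$. Hence
$$I<1.28306+0.72282\cdot0.68686-0.27718\cdot3.9605<0.6818 .$$
By (5), $\mathbb E\varphi\le1+e^{0.6818}/1.55<2.276$. This proves Theorem 1. ∎

## 4. Merging triangles

For Theorems 2 and 3, we merge the first unit of revenue into the triangle $(1,0)$. This idea was used for anonymous pricing in [AHNPY] and [JLTX]. We show that it also preserves the reserve constraint.

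**Lemma 8.** Consider triangles $(r_i,s_i)$ with $s_1\le\dots\le s_n$, $r_i\le1$, $r_is_i<1$ and $\sum_i r_i>1$. Let $j$ be the first index with $r':=r_1+\dots+r_j-1>0$. Replace the first $j$ triangles by the two triangles $(1,0)$ and $(r',s_j)$. If the old profile satisfies (R), so does the new one. The same holds for (P).

*Proof.* Write $\rho=r_1+\dots+r_{j-1}\in(0,1]$, $r=r_j$ and $s=s_j$. Put $a=r/(1-rs)$ and $a'=r'/(1-r's)$.

Fix $t\ge s$. The union of the old events $1,\dots,j-1$ has odds at least $\rho t$. So the number of events occurring among the first $j$ stochastically dominates the number for two independent events with odds $\rho t$ and $at$. The two new events have odds $t$ and $a't$.

Since $(1-\rho)(1-r)\ge0$, we have $r'\le\rho r\le r$. This gives three inequalities:

- $a'\le\rho a$.
- $1+a'\le\rho+a$, because $a-a'\ge r-r'=1-\rho$.
- $1+1/a'\ge1/\rho+1/a$. To see this, subtract $s$ from both ends of $1+1/r'=(\rho+r)/r'\ge1/\rho+1/r$.

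Consequently
$$(1+t)(1+a't)\le(1+\rho t)(1+at),\qquad\Big(1+\frac1t\Big)\Big(1+\frac1{a't}\Big)\ge\Big(1+\frac1{\rho t}\Big)\Big(1+\frac1{at}\Big).$$
The first inequality says that the new pair is at least as likely to have no occurrence. The second says that it is at most as likely to have two. Its count is therefore stochastically smaller, and neither $P_1(t)$ nor $P_2(t)$ increases.

For $t<s$, the new profile has $P_1(t)=\pi(t)\le t$ and $P_2(t)=0$. Both assertions follow. ∎

We call the triangles of the new profile other than $(1,0)$ the *remaining* triangles.

## 5. Proof of Theorem 2

Let $c=1.44$. Suppose that $\mathrm{AR}=1$ and $\mathrm{EA}>1+c$. By (T), there are triangles satisfying (R) with $r_i\le1$, $s_i>0$, $\sum_i r_is_i\le1$ and $\sum_i r_i>1+c$. There are at least three of them, so each has $r_is_i<1$.

Apply Lemma 8. From now on, sums and products range over the remaining triangles. These satisfy $\sum_i r_i>c$ and $\sum_i r_is_i\le1$. Define
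$$Q(t)=\sum_{s_i\le t}r_is_i\le1,\qquad\Phi(t)=\prod_{s_i\le t}(1-r_is_i)\le e^{-Q(t)},\qquad\Omega(t)=1+\sum_ir_i(t-s_i)^+ .$$
Then $\Omega(t)\ge ct$, and $t\Omega'=\Omega-1+Q$ almost everywhere. Let $N_t$ count the events of the remaining triangles that occur at time $t$. Then
$$\Pr[N_t=0]=\frac{\Phi(t)}{\prod_i\big(1+r_i(t-s_i)^+\big)}\le\frac{\Phi(t)}{\Omega(t)}. \tag{8}$$

**Step 1: a lower bound on $P_2$.** Fix $t$. Let $M$ be a sum of independent Bernoulli variables with means $r_is_i$, over the indices with $s_i\le t$. Then $N_t$ stochastically dominates $M$. For $k\ge1$,
$$(k+1)\Pr[M\ge k+1]\le\mathbb E[M\mathbf 1_{M\ge k+1}]\le Q\Pr[M\ge k]\le\Pr[M\ge k].$$
Therefore
$$Q-1+\Phi=\mathbb E(M-1)^+=\sum_{k\ge2}\Pr[M\ge k]\le2(e-2)\Pr[M\ge2]\le c\Pr[N_t\ge2].$$
Since $1/c\ge t/\Omega$, we get $\Pr[N_t\ge2]\ge t(Q-1+\Phi)/\Omega$. Now include the triangle $(1,0)$ and use (8):
$$(1+t)P_2(t)=t\Pr[N_t\ge1]+\Pr[N_t\ge2]\ge\frac{t(\Omega-1+Q)}\Omega=\frac{t^2\Omega'}\Omega. \tag{9}$$

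**Step 2: one reserve violates (R).** Let $Y=2/c=25/18$, so that $\Omega(Y)\ge2$. Write $Q=Q(Y)$ and $\theta=1/(1+Q)\in[\frac12,1]$.

The affine function $1+\sum_{s_i\le Y}r_i(t-s_i)$ lies below $\Omega$. It equals $1-Q$ at time $0$ and $\Omega(Y)$ at time $Y$. Hence $\Omega(t)\ge1-Q+(1+Q)t/Y$. So $\Omega$ reaches each level $z\in[1,2]$ no later than time $Y-Y\theta(2-z)$. By (9) and a change of variables,
$$S(Y)\ge\int_0^Y\frac{\Omega'(t)\,dt}{\Omega(t)(1+t)}\ge J(\theta):=\int_1^2\frac{dz}{z\,\big(1+Y-Y\theta(2-z)\big)} .$$
By (8), $1-P_1(Y)\le e^{-Q}/(2(1+Y))$. Thus
$$A(Y)\ge F(\theta):=\frac1Y-\frac{e^{1-1/\theta}}{2Y(1+Y)}+J(\theta).$$

The function $F$ is convex on $[\frac12,1]$. Indeed, the integrand of $J$ is convex in $\theta$, and $(e^{-1/\theta})''=e^{-1/\theta}(1-2\theta)/\theta^4\le0$.

At $\theta_0=1/Y=0.72$, partial fractions give
$$J(\theta_0)=\tfrac{18}7\ln\tfrac{50}{43}\approx0.38783,\qquad J'(\theta_0)=\frac{2YJ(\theta_0)-1}{Y-1}\approx0.19879 .$$
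Since $e^{-7/18}\approx0.67781$, we obtain
$$F(\theta_0)=0.72-\tfrac{162}{1075}e^{-7/18}+J(\theta_0)>1.005,\qquad F'(\theta_0)=J'(\theta_0)-\tfrac{25}{86}e^{-7/18}\in(0,\,0.002).$$
The tangent line at $\theta_0$ shows that $F>1$ on $[\frac12,1]$. This contradicts (R). ∎

## 6. Proof of Theorem 3

For $0\le t<1$, put
$$H(t)=-\ln(1-t^2),\qquad U(t)=\int_0^t\frac{H(x)}x\,dx .$$
Then $K^*=H-U$ and $\int_0^yK^*(t)t^{-2}dt=U(y)/y$. Its power series shows that $K^*$ increases from $0$ to $\infty$.

The key step is an ex ante bound in which each sale probability $q$ is replaced by the larger quantity $-\ln(1-q)$.

**Lemma 9.** Let $y<1$. Let triangles $(r_i,s_i)$ with $r_i\le1$ and $0<s_i\le y$ satisfy (P). Put $k_i=-\ln(1-r_is_i)$. Then
$$\sum_ik_i\Big(\frac1{s_i}-\frac1y\Big)\le1+\frac{U(y)}y .$$

*Proof.* As a function of $r_i\in[0,1]$, the $i$th term vanishes at $0$ and has derivative $(1-s_i/y)/(1-r_is_i)\le1$. So the claim holds if $\sum_i r_i\le1$.

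Otherwise apply Lemma 8. It removes a total of one unit from the $r_i$, which lowers the sum by at most $1$. With $\rho_i=k_i/s_i$, it now suffices to prove, for the remaining triangles,
$$\sum_i\rho_i(y-s_i)\le U(y). \tag{10}$$

Let $\eta_i=-\ln(1-p_i)$. Thus $\eta_i(t)=0$ for $t<s_i$, and $\eta_i(t)=\ln\big(1+(e^{k_i}-1)t/s_i\big)$ for $t\ge s_i$. Because the profile also contains $(1,0)$, condition (P) says that
$$\sigma(t):=H(t)-\sum_i\eta_i(t)\ge0\qquad(0<t<1).$$
We bound the integrals of $\eta_i/t$ and $\sigma/t$ from below.

Fix $x\ge1$ and let $f(k)=\ln(1+(e^k-1)x)$ for $k\ge0$. Then $f(0)=0$, $f'(0)=x$ and $1\le f'\le x$. Also $f''=f'(1-f')\ge-x(x-1)$. So $f(k)\ge kx-k^2x(x-1)/2$. Taking $x=t/s_i$ gives $\eta_i(t)/t\ge\rho_i-\rho_i^2(t-s_i)/2$ for $t\ge s_i$. Hence
$$\int_0^y\frac{\eta_i(t)}t\,dt\ge\rho_i(y-s_i)-\frac{\rho_i^2(y-s_i)^2}4. \tag{11}$$

Next let $\Psi(t)=\sigma(t)^2(1-t^2)/(4t^2)\ge0$. Since $\sigma\le H=O(t^2)$, we have $\Psi(0+)=0$. Between the points $s_i$, we have $\sigma'\le H'=2t/(1-t^2)$, and the factor $(1-t^2)/(4t^2)$ decreases. So $\Psi'\le\sigma/t$ there.

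At a jump point $s$, the function $\sigma$ falls by $\sum_{s_i=s}k_i$ and stays nonnegative. So $\sigma^2$ falls by at least $\sum_{s_i=s}k_i^2$. Since $\Psi(y)\ge0$, we conclude that
$$\int_0^y\frac{\sigma(t)}t\,dt\ge\sum_i\frac{\rho_i^2(1-s_i^2)}4. \tag{12}$$

Add (12) to the sum of (11) over $i$. The left sides add up to $U(y)$, and $(y-s_i)^2\le1-s_i^2$. This proves (10). ∎

We now prove the theorem. For $t<1$, we have $q_i(t)\le tr_i(t)<1$. Define
$$K(t)=-\sum_i\ln(1-q_i(t)),\qquad\text{so that}\qquad\Pr[\varphi>1/t]=1-e^{-K(t)} .$$

Fix $y<1$ and a bidder with $q=q_i(y)>0$. Put $r=r_i(y)$, $s=q/r\le y$ and $k=-\ln(1-q)$. By convexity, $-\ln(1-q_i(t))\le(k/q)\,q_i(t)$ for $t\le y$. Also
$$\int_0^y\frac{q_i(t)}{t^2}\,dt=\mathbb E(\varphi_i-1/y)^+=r-\frac qy .$$
So this bidder contributes at most $k(1/s-1/y)$ to $\int_0^yK(t)t^{-2}dt$. Bidders with $q_i(y)=0$ contribute nothing. By (1) and (T), the triangles $(r,s)$ obtained in this way satisfy (P). Lemma 9 therefore gives
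$$\int_0^y\frac{K(t)-K^*(t)}{t^2}\,dt\le1\qquad\text{for all }y<1. \tag{13}$$
In particular, $K/t^2$ and $K^*/t^2$ are integrable on $(0,1)$, because $U$ is bounded.

By concavity of $x\mapsto1-e^{-x}$,
$$\mathbb E\varphi\le1+\int_0^1\frac{1-e^{-K}}{t^2}\,dt\le1+\int_0^1\frac{1-e^{-K^*}}{t^2}\,dt+\int_0^1e^{-K^*}\,\frac{K-K^*}{t^2}\,dt .$$
The weight $e^{-K^*}$ decreases continuously from $1$ to $0$. By Fubini's theorem, the last integral is an average over $y$ of the left sides of (13). It is therefore at most $1$, and $\mathbb E\varphi\le C^*$. ∎

**Remark.** Inequality (13) also implies the upper bound in the main theorem of [AHNPY], even for quasi-regular bidders with ironed revenue curves. Since $K\ge\sum_iq_i$, it gives $\sum_iu_i(y)\le y+U(y)$. Since $y\bar R_i(q)\le u_i(y)+q$, the ex ante revenue is at most $1+(1+U(y))/y$. At the point where $K^*(y)=1$, this equals $1+H(y)/y\approx2.718$, which is their constant.

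## 7. Proof of Theorem 4

In this section we describe a triangle by its entry time $s$ and its odds parameter $a$. At its top value $1/s$, it has revenue $r=a/(1+as)$ and sale probability $as/(1+as)$.

Both examples use the triangle with $s=0$ and $a=1$. To obtain a bounded distribution, replace $s=0$ by a small $\varepsilon>0$. This can only decrease $A$, and the revenues computed below are recovered as $\varepsilon\to0$.

For a profile of triangles, let $D=1-P_1$. Between entry times, differentiation gives
$$A'(t)=-D(t)\sum_{s_i<t}\frac{a_i^2}{1+a_it}\le0. \tag{14}$$
After a deterministic bidder ($a=\infty$) enters, $A'=(P_2-1)/t^2\le0$. So (R) only needs checking at entry times.

### 7.1 OPT versus AR

We extend the four-bidder construction of [JLTX] to five bidders:
$$(s_i,a_i)_{i=0}^4=(0,\,1),\ (0.53,\,0.737),\ (1,\,1.258),\ (1.32,\,2.2),\ (1.54,\,\infty).$$
For $t<0.53$ we have $A(t)=1/(1+t)$. Also $A(0.53)=0.99998\ldots<1$.

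For $t<1.54$, splitting by the index of the second occurring event gives
$$f(t):=\frac{P_2(t)}{t^2}=\sum_{j\ge1:\ s_j\le t}\frac{a_j(a_0+\dots+a_{j-1})}{\prod_{k\le j}(1+a_kt)} .$$
The derivatives of each factor $1/(1+a_kt)$ alternate in sign. So $f''''\ge0$ between entry times, and Simpson's rule overestimates $\int f$ on each such interval.

All entries below are upper bounds, with endpoint values of $f$ taken from inside the interval.

| Interval | $f$ at left end, midpoint, right end | $S$ at right end | $P_1/t$ at right end |
|---|---|---|---|
| $[0.53,\,1]$ | 0.34640, 0.26702, 0.21215 | 0.12742 | 0.87252 |
| $[1,\,1.32]$ | 0.49072, 0.40572, 0.34047 | 0.25831 | 0.74165 |
| $[1.32,\,1.54]$ | 0.47907, 0.41786, 0.36737 | 0.35064 | 0.64936 |

In each row the last two entries sum to at most $1$. So $\mathrm{AR}\le1$.

Offering the bidders their top values in order earns, as $\varepsilon\to0$,
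$$1+\frac1{1.39061}\left(0.737+\frac1{2.258}\left(1.258+\frac1{3.904}\Big(2.2+\frac1{1.54}\Big)\right)\right)=2.16305\ldots>2.163 .$$

### 7.2 EA versus AR

Take the triangles $(s,a)=(0,1)$ and $(\frac12,\frac23)$. The second has revenue $\frac12$ and sale probability $\frac14$.

We first add an idealized population. Its number of occurrences at time $t$ is an independent Poisson variable with mean $t\beta(t)$. Here $\beta=0$ before time $0.9$, $\beta$ is constant from time $1.2$ on, and
$$\beta(t)=\frac{17}{30}+\ln\frac{1+t}{1.9}+\frac23\ln\frac{1+2t/3}{1.6}\qquad(0.9\le t\le1.2).$$
For $t\ge\frac12$,
$$D=\frac{e^{-t\beta}}{(1+t)(1+2t/3)},\qquad P_2=1-D\big(1+t(\tfrac53+\beta)\big).$$
Away from the breakpoints, it follows that
$$A'=D\Big(\beta'-\frac1{1+t}-\frac{4/9}{1+2t/3}\Big)\le0 .$$
At the two jumps,
$$A(\tfrac12)=1,\qquad A(0.9)=\frac{1-e^{-0.51}/3.04}{0.9}+2\ln\frac{19}{18}=0.9997\ldots$$
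So $A\le1$ everywhere.

We now replace the population by finitely many bidders. Split the measure $d\beta$, including its atom, into finitely many pieces of mass and diameter at most $\varepsilon$. For each piece, create a triangle whose parameter $a_i$ is the mass of the piece and whose entry time $s_i$ is its right endpoint. Then $\sum_{s_i\le t}a_i\le\beta(t)$. A Bernoulli variable with odds $a_it$ is stochastically dominated by a Poisson variable with mean $a_it$. So this finite regular instance has $\mathrm{AR}\le1$.

Offer every bidder its top value. As $\varepsilon\to0$, the total sale probability tends to
$$\frac14+\int t\,d\beta(t)=0.25+0.51+0.5-\ln\frac{3.96}{3.04}=0.9956\ldots<1 .$$
The total revenue tends to $1+\frac12+\beta(1.2)=2.2917\ldots$. Hence $\mathrm{EA}>2.29\,\mathrm{AR}$ for small $\varepsilon$. ∎

## References

[AHNPY] S. Alaei, J. Hartline, R. Niazadeh, E. Pountourakis and Y. Yuan. Optimal auctions vs. anonymous pricing. FOCS 2015. arXiv:1507.02615.

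[FJ] Y. Feng and Y. Jin. Beyond regularity: Simple versus optimal mechanisms, revisited. arXiv:2411.03583.

[HR] J. Hartline and T. Roughgarden. Simple versus optimal mechanisms. EC 2009.

[JLQTX] Y. Jin, P. Lu, Q. Qi, Z. G. Tang and T. Xiao. Tight approximation ratio of anonymous pricing. STOC 2019. arXiv:1811.00763.

[JLTX] Y. Jin, P. Lu, Z. G. Tang and T. Xiao. Tight revenue gaps among simple mechanisms. SODA 2019. arXiv:1804.00480.

[M] R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6 (1981), 58–73.
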